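# The minimum decay error of a Rydberg controlled-phase gate: an exact limit from two-copy interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutral atoms acquire an entangling phase only while they occupy Rydberg levels, which interact with a finite strength $V$ and decay at a rate $\Gamma$. For the controlled-Z (CZ) gate, the smallest decay error was known to lie between $(1+\pi/2)\Gamma/V$ and $\pi\Gamma/V$. We prove that, to leading order in $\Gamma/V$, it is exactly $\pi\Gamma/V$. The bound allows coherent pulses of any shape, strength and duration, individual addressing and local ancillas. It holds for every interaction of definite sign, and for every interaction at all if only one Rydberg level per atom is driven. Next, we obtain the exact trade-off between Rydberg time and coherent error for any controlled phase, and a bound valid at finite $\Gamma/V$. Finally, for a Förster resonance with both levels driven, we raise the CZ lower bound from $(\pi/2)\Gamma/V$ to $(\pi/\sqrt2)\Gamma/V$ and construct a CZ gate with error $2.88\,\Gamma/V$.

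## 1. Introduction

Arrays of ultracold atoms have become a leading platform for quantum computation, because single atoms can be held in optical tweezers, driven coherently and entangled through their Rydberg states. The tutorial of Wolswijk et al. [1] surveys these tools and presents the strong interactions and long lifetimes of Rydberg states as the basis of high-fidelity gates. Being a review, it proves no result of its own. Here we take up the quantitative question behind that discussion: how good can a gate be, given the interaction strength and the lifetime?

To leading order the decay error is $\Gamma T_R=\eta\,\Gamma/V$, where $T_R$ is the Rydberg population integrated over time and averaged over inputs. The interaction gate of Jaksch et al. [2] has $\eta=\pi$. Wesenberg et al. [3] showed that $\eta$ cannot be made arbitrarily small. Doultsinos, Delakouras and Petrosyan [4] then found the minimum for preparing a Bell state, $\eta=1+\pi/2$, which is the best known lower bound for the CZ gate. Their numerical search found no CZ gate below $\pi$, and the gap remained open. Norrell et al. [5] extended their method to Förster resonances, obtaining $1+\pi/2$ with one driven level and $\pi/2$ with two. The latter value is attained by a $\sqrt{i\mathrm{SWAP}}$-type gate, which is not equivalent to CZ. A complementary limit, set by the Rabi frequency at infinite $V$, was certified by Zhao et al. [6]. Table 1 collects the results at finite $V$.

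**Table 1.** Selected milestones for the coefficient $\eta$ of the CZ gate.

| Year | Milestone |
|---|---|
| 2000 | Interaction gate, $\eta=\pi$ [2]. |
| 2007 | Lower bound $\eta\gtrsim1.05$ [3], as corrected in [4]. |
| 2025 | Shaped and asymmetric pulses with $\eta\approx3.4$ [7] and $\eta\to11\pi/8$ [8]. |
| 2025 | Lower bound $\eta\ge1+\pi/2\approx2.57$ [4]. |
| 2026 | Förster resonance: $\eta\ge1+\pi/2$ with one driven level, $\eta\ge\pi/2$ with two [5]. |

The bounds of [3–5] follow the entanglement of a single input state, so they cannot distinguish a gate from a state preparation. We instead follow an interference between all four inputs. We begin with the model and the main result in Sec. 2. In Sec. 3 we derive a speed limit for the interference signal, and in Sec. 4 we integrate it and discuss the gates that reach it.

## 2. Gates and interactions

We first define a gate and its error (Sec. 2.1), then the interactions considered (Sec. 2.2), and state the result (Sec. 2.3). We set $\hbar=1$, and write $\|\cdot\|$ for vector and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

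### 2.1. Controlled-phase gates

Atoms $A$ and $B$ have Hilbert spaces of any finite dimension, which may include auxiliary levels and non-interacting ancillas. Let $\hat n$ and $\hat m$ project onto their Rydberg manifolds. As in [4], every decay counts as an error, so the state evolves under

$$H(t)=H_A(t)+H_B(t)+H_{\rm int}-\tfrac{i\Gamma}{2}(\hat n+\hat m),\qquad H_{\rm int}=\hat n\hat m\,H_{\rm int}\,\hat n\hat m. \tag{1}$$

The single-atom Hamiltonians $H_A,H_B$ are piecewise continuous and otherwise arbitrary. Instantaneous single-atom pulses are also allowed.

For $x,y\in\{0,1\}$, let $\psi_{xy}(t)$ evolve from the product input $|a_x\rangle|b_y\rangle$. The target at time $T$ is

$$t_{xy}=e^{-i\varphi xy}\,|a'_x\rangle|b'_y\rangle,\qquad 0\le\varphi\le\pi. \tag{2}$$

The single-atom states form arbitrary orthonormal pairs. This covers every gate locally equivalent to a controlled phase, with CZ and CNOT at $\varphi=\pi$. The gate error is the process infidelity

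$$E=1-\Big|\tfrac14\sum_{x,y}\langle t_{xy}|\psi_{xy}(T)\rangle\Big|^2. \tag{3}$$

The mean Rydberg populations are $P_A=\frac14\sum\|\hat n\psi_{xy}\|^2$, $P_B=\frac14\sum\|\hat m\psi_{xy}\|^2$ and $P_R=P_A+P_B$. Their time integrals are $T_A$, $T_B$ and $T_R$.

### 2.2. Interaction models

We treat four situations, each with an effective strength $V_*$.

**(I) Definite sign.** Either $H_{\rm int}$ or $-H_{\rm int}$ has its spectrum in $[0,V]$, and any number of Rydberg levels may be driven. This includes the van der Waals model $V|rr\rangle\langle rr|$ of [4]. Here $V_*=V$.

**(II) One driven level.** The driven subspace of each atom consists of its stable levels and one Rydberg level $|r\rangle$, together with any ancillas. It contains the inputs and targets, and the single-atom controls preserve it. The interaction acts trivially on ancillas, but may couple $|rr\rangle$ to any number of other pair states with any energy defects. Here $V_*=V:=\|H_{\rm int}|rr\rangle\|$.

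**(III) Förster resonance, both levels driven.** Each atom has two Rydberg levels, the controls are unrestricted, and

$$H_{\rm int}=V\big(|rr\rangle\langle r'r'|+|r'r'\rangle\langle rr|\big). \tag{4}$$

Here $V_*=\sqrt2\,V$.

**(IV) Arbitrary interaction.** Only $\|H_{\rm int}\|\le V$ is assumed. Here $V_*=2V$.

### 2.3. Main result

**Theorem.** *In each of the models (I)–(IV), every protocol satisfies, for $\Gamma=0$,*

$$V_*T_R\;\ge\;2V_*\sqrt{T_AT_B}\;\ge\;\varphi-4\arcsin\sqrt E. \tag{5}$$

*For $g=\Gamma/V_*>0$ with $\varphi g\le1$, every protocol satisfies*

$$E\;\ge\;g\Big[\varphi-4\arcsin\sqrt{\varphi g}-2\pi g\ln\Big(1+\frac1{2g}\Big)\Big]. \tag{6}$$

In particular, an exact CZ gate in models (I) and (II) has $\eta=VT_R\ge\pi$.

## 3. Two-copy interference

We introduce an overlap that single-atom controls cannot change (Sec. 3.1) and bound the operator that does change it (Sec. 3.2). An inequality for four probability distributions (Sec. 3.3) then gives the speed limit (Sec. 3.4).

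### 3.1. The overlap

Take two registers $A_0,A_1$ for atom $A$ and two registers $B_0,B_1$ for atom $B$. Place $\psi_{xy}$ on the pair $A_xB_y$, and define

$$\Phi=\psi_{00}\otimes\psi_{11},\qquad\Psi=\psi_{01}\otimes\psi_{10},\qquad F=\langle\Phi|\Psi\rangle. \tag{7}$$

Initially $\Phi=\Psi$ and $F=1$, whereas the targets give $F=e^{i\varphi}$. Both vectors experience the same single-atom controls on each register, so these cancel:

$$\dot F=i\langle\Phi|D|\Psi\rangle-\Gamma\langle\Phi|\hat N|\Psi\rangle,\qquad D=\sum_{x,y}(-1)^{x+y}H_{\rm int}^{A_xB_y}. \tag{8}$$

Here $\hat N=\hat n_0+\hat n_1+\hat m_0+\hat m_1$.

Symmetries of a doubled system are a known source of bounds on gate duration [9]. When the qubit state $|0\rangle$ is not driven, $F$ reduces to the overlap between an interacting and a non-interacting pair. Zhao et al. [6] used that overlap for a non-tight bound in the blockade limit. What makes the present bound tight is the inequality of Sec. 3.3.

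### 3.2. Occupation sectors

Label the joint eigenspaces of the four Rydberg projectors by $\omega=(n_0,n_1,m_0,m_1)\in\{0,1\}^4$. The number of doubly excited pairs $A_xB_y$ in sector $\omega$ is

$$d_\omega=(n_0+n_1)(m_0+m_1)\in\{0,1,2,4\}.$$

The Hermitian operator $D$ preserves each sector. We now show that its blocks obey

$$\|D_\omega\|\le V_*\sqrt{d_\omega}. \tag{9}$$

For $d_\omega=0$ the block vanishes.

**Model (I).** We may take $H_{\rm int}\ge0$. For $d_\omega=1$ there is one term, of norm at most $V$. For $d_\omega=2$ the block is a difference of two operators with spectra in $[0,V]$, so its norm is at most $V$. For $d_\omega=4$ it is a difference of two operators with spectra in $[0,2V]$, so its norm is at most $2V$.

**Model (IV).** The triangle inequality gives $\|D_\omega\|\le Vd_\omega\le2V\sqrt{d_\omega}$.

**Model (III).** With $\sigma=|r\rangle\langle r'|$, set $S_A=\sigma_{A_0}-\sigma_{A_1}$ and $S_B=\sigma_{B_0}-\sigma_{B_1}$. Then $D=V(S_AS_B+\text{h.c.})$. If both $A$ registers are excited, $S_A$ is, after a rephasing, the ladder operator of total spin 1 or 0, and its nonzero matrix elements are $\sqrt2$. The same holds for $S_B$. The norms for $d_\omega=1$ and $2$ are therefore $V$ and $\sqrt2V$. For $d_\omega=4$ the block splits into chains of at most three states with couplings $2V$, so its norm is $2\sqrt2V$.

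**Model (II).** Here we modify the vectors and the operator in (7) and (8), so that the undriven levels drop out. Write

$$H_{\rm int}|rr\rangle=v|rr\rangle+u|\chi\rangle,\qquad v^2+u^2=V^2,$$

where $u,v$ are real and $\chi$ is a unit Rydberg pair state orthogonal to $|rr\rangle$ (absent if $u=0$). Let $\psi^\circ_{xy}$ be the component of $\psi_{xy}$ with both atoms in their driven subspaces. Let $z_{xy}=\langle\chi|\psi_{xy}\rangle$, which is a vector in the ancilla space. Projecting the Schrödinger equation gives

$$i\dot\psi^\circ_{xy}=\Big[H_A+H_B+v|rr\rangle\langle rr|-\tfrac{i\Gamma}2(\hat n+\hat m)\Big]\psi^\circ_{xy}+u|rr\rangle z_{xy}. \tag{10}$$

For bookkeeping, give each atom four fictitious Rydberg levels $r_{xy}$, and build $\Phi$ and $\Psi$ from

$$\hat\psi_{xy}=\psi^\circ_{xy}+|r_{xy}r_{xy}\rangle z_{xy}.$$

By Bessel's inequality, no occupation probability of $\hat\psi_{xy}$ exceeds that of $\psi_{xy}$. Each fictitious level occurs in only one of $\Phi$ and $\Psi$, so $F$ and $\langle\Phi|\hat N|\Psi\rangle$ depend only on the $\psi^\circ_{xy}$.

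Let $Q$ project onto the four-register states without fictitious levels, and set

$$O=\sum_{x,y}(-1)^{x+y}\,|r_{xy}r_{xy}\rangle\langle rr|^{A_xB_y}\,Q,\qquad\delta=(\hat n_0-\hat n_1)(\hat m_0-\hat m_1).$$

Both operators preserve the sectors. Moreover $O^2=0$ and $O^\dagger O=d_\omega Q$ in sector $\omega$, while $\delta=\pm1$ if $d_\omega=1$ and $\delta=0$ otherwise. By (10), the equation for $\dot F$ in (8) holds with $D$ replaced by $v\delta Q+u(O+O^\dagger)$.

In a sector with $d_\omega=1$, the operator $OO^\dagger$ is supported on states containing one fixed level $r_{xy}$. Hence $\langle\Phi|\delta\,OO^\dagger|\Psi\rangle=0$, and we may equally use

$$D=v\delta\,(Q-OO^\dagger)+u(O+O^\dagger).$$

For $d_\omega=1$, the nonzero part of this operator consists of blocks $\begin{pmatrix}v\delta&u\\u&-v\delta\end{pmatrix}$, of norm $V$. For $d_\omega\ge2$ its norm is $|u|\sqrt{d_\omega}$. This proves (9) in all four models.

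### 3.3. An inequality for four distributions

We first need a fact about $2\times2$ matrices.

**Lemma 1.** *Let $K,L,U$ be $2\times2$ matrices with positive entries, with $\|K\|,\|L\|\le1$. Unless their three determinants are all strictly positive or all strictly negative,*

$$\sum_{i,j}\sqrt{K_{ij}L_{ij}}\;U_{ij}\le\|U\|_F.$$

*Proof.* A real $2\times2$ matrix $X$ with $\det X\le0$ has real eigenvalues, the smaller of which is non-positive. Hence $\operatorname{Tr}X\le\|X\|$. Put $G_{ij}=\sqrt{K_{ij}L_{ij}}$.

If $\det K\det L\le0$, then $\|G\|_F^2=\operatorname{Tr}(K^TL)\le1$, and the Cauchy–Schwarz inequality gives the claim.

Otherwise $\det K$ and $\det L$ have the same strict sign. Comparing $G_{00}G_{11}$ with $G_{01}G_{10}$ shows that $\det G$ has that sign too, so the hypothesis gives $\det(G^TU)\le0$. For non-negative unit vectors $f,h$ we have $f^TGh\le\sqrt{(f^TKh)(f^TLh)}\le1$, and therefore $\|G\|\le1$. Thus $\operatorname{Tr}(G^TU)\le\|G^TU\|\le\|U\|_F$. ∎

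Now let $\rho_{xy}(n,m)$ be four probability distributions on $\{0,1\}^2$, with marginals $\alpha_{xy}(n)$ and $\beta_{xy}(m)$. Define

$$p_x(n)=\sqrt{\alpha_{x0}(n)\alpha_{x1}(n)},\qquad q_y(m)=\sqrt{\beta_{0y}(m)\beta_{1y}(m)},$$

$$\bar p=p_0(1)+p_1(1),\qquad\bar q=q_0(1)+q_1(1),\qquad w_\omega=\prod_{x,y}\sqrt{\rho_{xy}(n_x,m_y)}.$$

By Cauchy–Schwarz, $\sum_np_x(n)\le1$ and $\sum_mq_y(m)\le1$.

**Lemma 2.** *For every $\kappa\ge0$,*

$$M:=\sum_\omega w_\omega\sqrt{1+\kappa d_\omega}\;\le\;\sqrt{1+\kappa\,\bar p\,\bar q}. \tag{11}$$

*Proof.* By continuity we may assume that all probabilities are positive. We use the matrices

$$C_{xy}(n,m)=\frac{\rho_{xy}(n,m)}{\sqrt{\alpha_{xy}(n)\beta_{xy}(m)}},$$

familiar from the theory of maximal correlation [10]. They satisfy $\|C_{xy}\|\le1$. Indeed, $f^TC_{xy}h$ is the $\rho_{xy}$-average of the product of $f/\sqrt{\alpha_{xy}}$ and $h/\sqrt{\beta_{xy}}$, whose second moments are $\|f\|^2$ and $\|h\|^2$. In terms of these matrices,

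$$w_\omega^2=p_0(n_0)p_1(n_1)q_0(m_0)q_1(m_1)\prod_{x,y}C_{xy}(n_x,m_y). \tag{12}$$

*Case 1: some $\det C_{xy}\le0$.* The claim is symmetric under $x\to1-x$ and under $y\to1-y$, so we may assume $\det C_{00}\le0$. Fix $(n_0,m_0)=(n,m)$. The sums over the other two bits satisfy

$$\sum_{n_1,m_1}p_1(n_1)q_1(m_1)(1+\kappa d_\omega)\le W(n,m):=1+\kappa\,[n+p_1(1)]\,[m+q_1(1)],$$

$$\sum_{n_1,m_1}C_{01}(n,m_1)C_{11}(n_1,m_1)C_{10}(n_1,m)=L(n,m),\qquad L:=C_{01}C_{11}^TC_{10}.$$

Applying Cauchy–Schwarz to the sum over $(n_1,m_1)$ in $M$, with (12), gives

$$M\le\sum_{n,m}\sqrt{C_{00}(n,m)L(n,m)}\;U(n,m),\qquad U(n,m)=\sqrt{p_0(n)q_0(m)W(n,m)}.$$

Direct expansion shows that $W(0,0)W(1,1)-W(0,1)W(1,0)=\kappa$, so $\det U\ge0$. Since $\det C_{00}\le0$, Lemma 1 applies with $K=C_{00}$. It gives $M^2\le\|U\|_F^2\le1+\kappa\bar p\bar q$.

*Case 2: all $\det C_{xy}>0$.* This time fix $(m_0,m_1)$. We have

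$$\sum_{n_0,n_1}p_0(n_0)p_1(n_1)(1+\kappa d_\omega)\le1+\kappa\bar p\,(m_0+m_1).$$

The sum of $\prod C_{xy}$ over $(n_0,n_1)$ equals $K(m_0,m_1)L(m_0,m_1)$, where $K=C_{00}^TC_{01}$ and $L=C_{10}^TC_{11}$. Cauchy–Schwarz now gives

$$M\le\sum_{m_0,m_1}\sqrt{K(m_0,m_1)L(m_0,m_1)}\;U(m_0,m_1),$$

$$U(m_0,m_1)=\sqrt{q_0(m_0)q_1(m_1)\,[1+\kappa\bar p\,(m_0+m_1)]}.$$

Here $\det K$ and $\det L$ are positive, while $\det U\le0$ because $1+2\kappa\bar p\le(1+\kappa\bar p)^2$. Lemma 1 again gives $M^2\le\|U\|_F^2\le1+\kappa\bar p\bar q$. ∎

### 3.4. The speed limit

Let $\rho_{xy}(n,m)$ be the Rydberg occupation probabilities of $\psi_{xy}$, or of $\hat\psi_{xy}$ in model (II). Any missing norm is added to $\rho_{xy}(0,0)$. The components of $\Phi$ and $\Psi$ in sector $\omega$ then satisfy $\|\Phi_\omega\|\,\|\Psi_\omega\|\le w_\omega$. Since geometric means do not exceed arithmetic means, $\bar p\le2P_A$ and $\bar q\le2P_B$.

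Set $\xi=\operatorname{Re}F$, $\zeta=\operatorname{Re}\,(i\langle\Phi|D|\Psi\rangle)$ and $c=2V_*\sqrt{P_AP_B}$. Because $D_\omega$ is Hermitian, $\|1+i\tau D_\omega\|^2=1+\tau^2\|D_\omega\|^2$ for real $\tau$. Equations (9) and (11), with $\kappa=\tau^2V_*^2$, give

$$|\xi+\tau\zeta|\le\big|\langle\Phi|1+i\tau D|\Psi\rangle\big|\le\sum_\omega w_\omega\sqrt{1+\tau^2V_*^2d_\omega}\le\sqrt{1+\tau^2c^2}.$$

The polynomial $(c^2-\zeta^2)\tau^2-2\xi\zeta\tau+1-\xi^2$ is therefore non-negative for all real $\tau$. Its discriminant cannot be positive, which means $\zeta^2\le c^2(1-\xi^2)$.

For the decay term in (8), we use

$$|\langle\Phi|\hat N|\Psi\rangle|\le\tfrac12\big(\langle\Phi|\hat N|\Phi\rangle+\langle\Psi|\hat N|\Psi\rangle\big)\le2P_R.$$

Together these give

$$|\dot\xi|\le2V_*\sqrt{P_AP_B}\,\sqrt{1-\xi^2}+2\Gamma P_R. \tag{13}$$

Without decay, the angle $\arccos\xi$ thus grows no faster than $V_*P_R$. This has the form of the Mandelstam–Tamm relation [11], with the Rydberg population taking the place of the energy uncertainty.

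## 4. Error limits and optimal gates

We now complete the proof (Sec. 4.1), show when the bound is attained (Sec. 4.2) and construct a better gate for a doubly driven Förster resonance (Sec. 4.3). Limitations are discussed in Sec. 4.4, and Table 2 gives an overview.

### 4.1. Proof of the theorem

Let $\vartheta=\arccos\xi(T)$. We bound it from below by the gate error and from above by the Rydberg time.

**Lower bound on $\vartheta$.** Choose the common phase of the targets so that the sum in (3) is real and non-negative. Define $\gamma_{xy}=\arccos\operatorname{Re}\langle t_{xy}|\psi_{xy}(T)\rangle$. Complete each of the four final vectors used in (7) to a unit vector, by adding a component on new levels that are different for each $xy$. This changes neither $F$ nor $\gamma_{xy}$.

The angle $\arccos\operatorname{Re}\langle\cdot|\cdot\rangle$ is a metric on unit vectors. Replacing the four factors in (7) by their targets, one at a time, gives

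$$\varphi\le\vartheta+\sum_{x,y}\gamma_{xy}.$$

Suppose $\Delta=\varphi-\vartheta$ is positive. Decrease the four angles until their sum is $\Delta\le\pi$, which only increases their cosines. The inequality $\cos\gamma+\cos\gamma'\le2\cos\frac{\gamma+\gamma'}2$ holds for $\gamma+\gamma'\le\pi$. Applying it to two pairs, and then to the two results, gives

$$\sqrt{1-E}=\tfrac14\sum_{x,y}\cos\gamma_{xy}\le\cos(\Delta/4).$$

Whatever the sign of $\Delta$, we conclude that

$$\vartheta\ge\varphi-4\arcsin\sqrt E. \tag{14}$$

**Upper bound on $\vartheta$.** For $\epsilon>0$ define the continuously differentiable function

$$h_\epsilon(\xi)=\int_\xi^1\frac{ds}{\sqrt{1-s^2}+\epsilon},$$

which vanishes at the initial value $\xi=1$.

If $\Gamma=0$, Eq. (13) gives $|dh_\epsilon/dt|\le2V_*\sqrt{P_AP_B}$. We integrate, apply Cauchy–Schwarz in time and let $\epsilon\to0$. The result is $\vartheta\le2V_*\sqrt{T_AT_B}\le V_*T_R$, which with (14) proves (5).

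If $\Gamma>0$, Eq. (13) gives $|dh_{2g}/dt|\le V_*P_R$. Using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, and symmetry about $\pi/2$,

$$V_*T_R\ge\int_0^\vartheta\frac{\sin\theta\,d\theta}{\sin\theta+2g}\ge\vartheta-2\pi g\ln\Big(1+\frac1{2g}\Big). \tag{15}$$

The norm lost under (1) is exactly $\Gamma T_R$ on average, so $1-E\le\frac14\sum\|\psi_{xy}(T)\|^2=1-\Gamma T_R$. Hence $E\ge gV_*T_R$. If $E\ge\varphi g$, then (6) holds trivially. Otherwise $\arcsin\sqrt E\le\arcsin\sqrt{\varphi g}$, and (6) follows from (14) and (15). ∎

### 4.2. The interaction gate

For $H_{\rm int}=V|rr\rangle\langle rr|$, the interaction gate [2] transfers $|1\rangle$ to $|r\rangle$ on both atoms, waits for a time $T$ and transfers it back. With instantaneous pulses and $\Gamma=0$ it has $T_R=T$. For $VT\le\varphi$ its error is $E=\sin^2[(\varphi-VT)/4]$. Equation (5) is therefore an equality along the whole trade-off curve.

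With decay and $T=\varphi/V$, the same gate has $1-E=[(1+e^{-\varphi g/2})/2]^4\ge e^{-\varphi g}$, so $E\le\varphi g$. Together with (6), this determines the optimal error:

$$E_{\min}=\varphi\,\frac{\Gamma}{V}\Big[1-O\big(\sqrt{\Gamma/V}\big)\Big]\qquad\text{at fixed }\varphi>0. \tag{16}$$

At the Förster resonance (4) with one driven level, waiting for $\pi/V$ maps $|rr\rangle$ to $-|rr\rangle$. The CZ limit $\eta=\pi$ is therefore attained there too.

In model (IV), take $H_{\rm int}=V\,Z\otimes Z$, where $Z$ is the Pauli operator of a Rydberg doublet. Mapping each qubit onto its doublet for a time $\varphi/(4V)$ gives $T_R=\varphi/(2V)$, which again saturates (5).

As an example, Cole et al. [8] consider cesium atoms with $V=2\pi\times4$ MHz and $1/\Gamma=203\ \mu$s. For a CZ gate, Eq. (6) and the interaction gate give $5.9\times10^{-4}\le E_{\min}\le6.2\times10^{-4}$. The previous leading-order lower bound is $5.0\times10^{-4}$.

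### 4.3. A CZ gate below $\pi$ at a Förster resonance

In model (III) the theorem gives $\eta\ge\pi/\sqrt2\approx2.22$, so no CZ gate reaches the value $\pi/2$ of [5]. Composing two of the gates of [5] gives a CZ gate with $\eta=\pi$. We now improve on this. The construction uses temporary entanglement between auxiliary systems, an idea due to Vidal and Cirac [12], and a closed loop like those of geometric phase gates [13].

Store each qubit in a spectator degree of freedom, such as the nuclear spin, and excite each electron to its Rydberg doublet. In terms of the doublet's Pauli operators, Eq. (4) reads $\frac V2(X\otimes X-Y\otimes Y)$.

A fast single-atom rotation, conditioned on that atom's qubit, can map $(X,Y)$ to any pair of orthogonal axes. Write $s_A=(-1)^x$, $s_B=(-1)^y$ and $s=s_As_B$. We use two choices of axes:

- $(s_AZ,\pm X)$ on $A$ and $(s_BZ,-Y)$ on $B$;
- $(s_AZ,\pm s_AX)$ on $A$ and $(s_BZ,-s_BX)$ on $B$.

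Conjugating the interaction by these rotations gives, respectively,

$$H_1^\pm=\tfrac V2\,(s\,Z\otimes Z\pm X\otimes Y),\qquad H_2^\pm=\tfrac V2\,s\,(Z\otimes Z\pm X\otimes X).$$

Both preserve the span of $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. On this span $Z\otimes Z=1$, $X\otimes X=\sigma_x$ and $X\otimes Y=\sigma_y$.

Start from $|{\uparrow\uparrow}\rangle$ and apply $H_1^+,H_2^+,H_1^-,H_2^-$ for times $\theta_1/V,\ \theta_2/V,\ \theta_2/V,\ \theta_1/V$, where $\sin\theta_2=\tan\theta_1$ and $0<\theta_2<\pi/2$. With $R_k(\theta)=e^{-i\theta\sigma_k/2}$, the evolution is

$$e^{-is(\theta_1+\theta_2)}\,R_x(-s\theta_1)\,R_y(-\theta_2)\,R_x(s\theta_2)\,R_y(\theta_1). \tag{17}$$

To see that the loop closes, take $s=1$ and put $\lambda_k=\tan(\theta_k/2)$. Up to the same positive normalization,

$$R_x(\theta_2)R_y(\theta_1)|{\uparrow\uparrow}\rangle\propto\begin{pmatrix}1-i\lambda_1\lambda_2\\ \lambda_1-i\lambda_2\end{pmatrix},\qquad R_y(\theta_2)R_x(\theta_1)|{\uparrow\uparrow}\rangle\propto\begin{pmatrix}1+i\lambda_1\lambda_2\\ \lambda_2-i\lambda_1\end{pmatrix}.$$

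These vectors are parallel exactly when $\lambda_1(1+\lambda_2^2)=\lambda_2(1-\lambda_1^2)$, which is the condition $\sin\theta_2=\tan\theta_1$. Their ratio is then $e^{-i\theta_g}$, with $\theta_g=2\arctan(\lambda_1\lambda_2)$. The case $s=-1$ is the complex conjugate.

The electrons therefore return to $|{\uparrow\uparrow}\rangle$ with the phase $e^{-is(\theta_1+\theta_2+\theta_g)}$, and can be de-excited. Since $s=1-2x-2y+4xy$, this is a CZ gate, up to single-qubit phases, when

$$\theta_1+\theta_2+\theta_g=\pi/4. \tag{18}$$

The left side increases continuously from zero with $\theta_1$. At $\theta_1=0.35$ we have $\theta_2\approx0.3737$ and $\theta_g\approx0.0668$, and the sum $0.790$ exceeds $\pi/4$. A solution thus exists with $\theta_1+\theta_2<0.725$. It lies at $\theta_1\approx0.348$, $\theta_2\approx0.371$. Both atoms are excited throughout, so

$$\eta=4(\theta_1+\theta_2)\approx2.88<\pi. \tag{19}$$

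The gate also shows that the limit $\pi$ fails if the hypotheses of both (I) and (II) are dropped.

### 4.4. Limitations

The lower bounds hold at any Rabi frequency $\Omega$, but the gates above approach the quoted errors only for $\Omega\gg V$. Deep in the blockade regime the limit set by $\Omega$ [6] is the relevant one.

The theorem concerns coherent protocols whose target leaves no entanglement in the ancillas. As noted in [4], measurement and feed-forward can convert a Bell pair into a gate by teleportation. With ideal local operations this costs $1+\pi/2$, so the theorem shows that such protocols strictly outperform all coherent ones in the van der Waals model.

We have not determined the exact optimum in model (III). In models (I) and (II), tightness is shown only for the two interactions treated in Sec. 4.2.

**Table 2.** Overview of the limits on $\eta=VT_R$ for an exact CZ gate.

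| Interaction and drive | Previous lower bound | Lower bound proved here | Attained |
|---|---|---|---|
| Van der Waals, one level | $1+\pi/2$ [4] | $\pi$ | $\pi$ [2] |
| Definite sign, any number of levels | – | $\pi$ | $\pi$ in the case above |
| Förster, one level driven | $1+\pi/2$ [5] | $\pi$ | $\pi$ |
| Förster, both levels driven | $\pi/2$ [5] | $\pi/\sqrt2$ | $2.88$ (Sec. 4.3) |
| Arbitrary, norm at most $V$ | – | $\pi/2$ | $\pi/2$ for $V\,Z\otimes Z$ |

## 5. Conclusions

For a van der Waals interaction, and for a Förster resonance with one driven level, a coherent CZ gate needs a Rydberg time of exactly $\pi/V$. This is about 22% more than a Bell state needs, and it makes the original interaction gate optimal. No pulse shape, addressing scheme or local ancilla can lower the leading-order decay error further.

At fixed $V$ and $\Gamma$, further gains require a change of resources, such as measurement with feed-forward, or several driven levels combined with an interaction of both signs. The exact CZ optimum at a doubly driven Förster resonance, which lies between $2.22$ and $2.88$, remains open.

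**Data availability.** All results are analytical. No experiments or simulations were performed.
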